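\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathcal P}
\def\J{\mathcal J}
\def\HH{\mathcal H}
\def\R{\mathbb R}
\def\t{\theta}
\def\vp{\varphi}
\def\lam{\lambda}

\DeclareMathOperator{\support}{supp}
\DeclareMathOperator{\pv}{P.V.}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\sgn}{sgn}

\title[Riesz-Jacobi transforms and the Hilbert transform]
{Riesz-Jacobi transforms as local perturbations of powers of the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castro, Nowak and Szarek showed that a Riesz-Jacobi transform of odd order is a principal value
integral, while one of even order is an absolutely convergent integral plus or minus the identity.
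We give a short proof of this theorem for all type parameters $\alpha,\beta>-1$, at every point for
test functions and almost everywhere in weighted $L^p$ spaces. The proof uses no closed formula for
the Jacobi-Poisson kernel and no pointwise kernel estimate near the diagonal. Instead, the transform
of order $N$ is compared with the $N$th power of the Hilbert transform by means of the Jacobi
differential equation and Plancherel's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Riesz transform of the real line is the Hilbert transform
$$
\HH g(x)=\frac1\pi\pv\int_{\R}\frac{g(y)}{y-x}\,dy .
$$
Its Fourier multiplier is $i\sgn\xi$. Hence the transform $\partial^N(-\partial^2)^{-N/2}$ of order $N$ equals
\begin{equation}\label{HN}
\HH^N=\begin{cases}(-1)^{(N-1)/2}\,\HH, & N \text{ odd},\\ (-1)^{N/2}\id, & N \text{ even}.\end{cases}
\end{equation}
Replacing $-\partial^2$ by the Jacobi operator $\J$ on $(0,\pi)$ gives the Riesz-Jacobi transforms
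$R_N=\partial^N\J^{-N/2}$. These are no longer powers of one operator, but Castro, Nowak and
Szarek \cite{CNS} proved that the dichotomy in \eqref{HN} survives. For odd $N$ the operator $R_N$ is
a principal value integral, and for even $N$ it is $(-1)^{N/2}\id$ plus an ordinary integral operator.
Our aim is a simpler proof of their results, which are restated as
Theorems \ref{thm:main}--\ref{thm:inter} below.

In the ultraspherical case, a principal value formula was obtained for $N=1$ by Buraczewski,
Mart\'{\i}nez, Torrea and Urban \cite{BMTU}, and for all $N$ by Betancor, Fari\~na,
Rodr\'{\i}guez-Mesa and Testoni \cite{BFRT}. The latter authors start from an integral formula for
the Poisson kernel and compare the Riesz kernel pointwise with its counterpart on the circle. To our
knowledge, the only previous proof for all $\alpha,\beta>-1$ is that of \cite{CNS}. It starts from
the double integral formulas for the Jacobi-Poisson kernel found in \cite{NoSj,NSS}, which take four
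forms according to the position of $\alpha$ and $\beta$ relative to $-1/2$. Sections 4--6 of
\cite{CNS} deduce from them estimates for the derivatives of that kernel, finer estimates for the
even orders, and the cancellation that makes the principal value exist.

We keep two ideas from these papers: that $R_N$ should obey \eqref{HN} up to terms of lower order
\cite{CNS}, and that it can be compared locally with a classical operator \cite{BFRT}. The difference
is that we compare the operators and do not estimate their kernels near the diagonal. Let $v$ be an
eigenfunction of $\J$ with eigenvalue $\lam^2$, multiplied by a cutoff function. The differential
equation says that $(\xi^2-\lam^2)\widehat v=\widehat r$, where $r$ involves at most one derivative of
the eigenfunction. Therefore
\begin{equation}\label{key}
(|\xi|-\lam)\,\widehat v(\xi)=\frac{\widehat r(\xi)}{|\xi|+\lam}
=\int_0^\infty e^{-t|\xi|}\,e^{-t\lam}\,\widehat r(\xi)\,dt .
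\end{equation}
The integral separates $\xi$ from $\lam$, so that we can use Plancherel's theorem in $\xi$ and
orthogonality in $\lam$. It follows that, locally, $R_N-\HH^N$ maps $L^2$ into $L^\infty$ and $L^1$
into $L^2$. By the first bound this difference has a square integrable kernel, which gives the theorem
for test functions. The second bound allows the passage to integrable functions. The principal value
and the constant $(-1)^{N/2}$ both come from \eqref{HN}. The argument is the same for all $\alpha$,
$\beta$ and $N$, and a zero eigenvalue requires no separate treatment.

Two standard devices are borrowed. The integral in \eqref{key} is Heinz's way of solving Sylvester's
operator equation, see \cite{BR}. Away from the diagonal we use finite propagation speed in the
manner of Cheeger, Gromov and Taylor \cite{CGT}. No result of \cite{CNS} is used. We do not recover
the pointwise kernel bounds of that paper, nor its supplementary result on the unboundedness of $R_2$
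on $L^1$.

Section \ref{sec:prel} fixes the setting and states the theorems. In Section \ref{sec:proof} they are
derived from two lemmas, whose proofs occupy Sections \ref{sec:off} and \ref{sec:comp}. The Appendix
concerns only the definition of the operators in Theorem \ref{thm:inter}.

\subsection*{Notation}
We write $I\Subset U$ when $I$ is an open interval whose closure lies in $U$. Functions on
subintervals of $(0,\pi)$ are extended by zero to $\R$. The norms $\|\cdot\|_p$ and
$\|\cdot\|_{L^p(I)}$ refer to Lebesgue measure, and $\widehat g(\xi)=\int_\R g(x)e^{-ix\xi}\,dx$.
A principal value at $\t$ is the limit, as $\varepsilon\to0^+$, of the integrals over
$|\vp-\t|>\varepsilon$. The constants implicit in $\lesssim$ may depend on the fixed data (parameters,
orders, differential operators, intervals and cutoffs), but never on $f$, $n$, $t$, $\t$ or $\vp$.

We use the following classical facts about $\HH$, see \cite[Chapter 3]{D}. For a Schwartz function $g$,
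the principal value exists everywhere and is the inverse Fourier transform of $i\sgn(\xi)\widehat g(\xi)$.
For $g\in L^1(\R)$ it exists almost everywhere, and $|\{|\HH g|>s\}|\lesssim\|g\|_1/s$ for $s>0$.
The symbol $\HH^N$ always means the right-hand side of \eqref{HN}.

\section{Preliminaries and statement of results}\label{sec:prel}

The parameters $\alpha,\beta>-1$ are fixed and omitted from the notation. On $(0,\pi)$ let
$$
m(\t)=\Big(\sin\frac\t2\Big)^{2\alpha+1}\Big(\cos\frac\t2\Big)^{2\beta+1},\qquad
d\mu=m\,d\t,\qquad b=\frac{m'}{m}.
$$
Put $\tau=(\alpha+\beta+1)/2$ and $\lam_n=|n+\tau|$. Since $\tau>-1/2$, for $n\ge1$ we have
$\lam_n\ge n/2$ and $\lam_n^2>\tau^2$. The Jacobi operator is
$$
\J=\delta^*\delta+\tau^2,\qquad\text{where}\quad\delta=\partial,\quad\delta^*=-\partial-b .
$$
Let $\P_n(\t)$, $n\ge0$, be the Jacobi polynomial $P_n^{\alpha,\beta}(\cos\t)$ normalized in
$L^2(d\mu)$. These functions form an orthonormal basis, $\P_0$ is constant, and $\J\P_n=\lam_n^2\P_n$,
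that is,
\begin{equation}\label{ode}
\P_n''+b\,\P_n'+(\lam_n^2-\tau^2)\P_n=0 .
\end{equation}
Since $m\P_n'$ vanishes at both endpoints, an integration by parts gives
\begin{equation}\label{orth}
\int_0^\pi\P_n'\P_k'\,d\mu=(\lam_n^2-\tau^2)\int_0^\pi\P_n\P_k\,d\mu .
\end{equation}
There is also a constant $c=c(\alpha,\beta)$ such that, for each $j\ge0$,
\begin{equation}\label{growth}
\sup_{(0,\pi)}\big|\P_n^{(j)}\big|\lesssim(n+1)^{c+j}.
\end{equation}
For $j=0$ see \cite[(4.3.3) and (7.32.2)]{Sz}. The other cases follow from Bernstein's inequality,
because $\P_n$ is a trigonometric polynomial of degree $n$.

Write $f_n=\int_0^\pi f\P_n\,d\mu$. If $f\in C_c^\infty(0,\pi)$, then $\lam_n^{2M}f_n=(\J^Mf)_n$ is
bounded for every $M$, so $(f_n)$ decreases rapidly. Together with \eqref{growth}, this justifies the
termwise operations on series performed below. In particular, $\sum f_n\P_n$ converges to $f$
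uniformly with all derivatives.

For $N\ge1$ and $f\in C_c^\infty(0,\pi)$, the Riesz-Jacobi transform is the smooth function
\begin{equation}\label{RN}
R_Nf=\sum_{n\ge1}\lam_n^{-N}f_n\,\partial^N\P_n .
\end{equation}
Its kernel is defined for $\t\ne\vp$ in terms of the Jacobi-Poisson kernel $H_t$ by
\begin{equation}\label{RNker}
R_N(\t,\vp)=\frac1{\Gamma(N)}\int_0^\infty\partial_\t^NH_t(\t,\vp)\,t^{N-1}\,dt,\qquad
H_t(\t,\vp)=\sum_{n\ge0}e^{-t\lam_n}\P_n(\t)\P_n(\vp).
\end{equation}
The convergence of this integral is part of Lemma \ref{lem:off} below.

\begin{thm}[{\cite[Theorem 2.2]{CNS}}]\label{thm:main}
Let $\alpha,\beta>-1$, $N\ge1$ and $f\in C_c^\infty(0,\pi)$. At every $\t\in(0,\pi)$,
\begin{equation}\label{rep}
R_Nf(\t)=\begin{cases}
\displaystyle\pv\int_0^\pi R_N(\t,\vp)f(\vp)\,d\mu(\vp), & N\text{ odd},\\[3mm]
\displaystyle(-1)^{N/2}f(\t)+\int_0^\pi R_N(\t,\vp)f(\vp)\,d\mu(\vp), & N\text{ even},
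\end{cases}
\end{equation}
and for even $N$ the integral converges absolutely.
\end{thm}

Let $1\le p<\infty$ and let $w$ belong to the Muckenhoupt class $A_p$ of $((0,\pi),d\mu,|\cdot|)$.
The $A_p$ condition on the whole interval shows that $w\in L^1(d\mu)$ and that
$w^{-1/(p-1)}\in L^1(d\mu)$, or $1/w\in L^\infty$ if $p=1$. Hence $C_c^\infty(0,\pi)$ is dense in
$L^p(w\,d\mu)$, and H\"older's inequality gives
\begin{equation}\label{embed}
\|f\|_{L^1(d\mu)}\lesssim\|f\|_{L^p(w\,d\mu)} .
\end{equation}
By \cite{NoSj} and \cite[Section 5]{NSS}, the series \eqref{RN} defines a bounded operator on
$L^2(d\mu)$. It extends from $L^2(d\mu)\cap L^p(w\,d\mu)$ to a bounded operator on $L^p(w\,d\mu)$ if
$p>1$, and from $L^1(w\,d\mu)$ to weak $L^1(w\,d\mu)$ if $p=1$. As in \cite{CNS}, the next theorem is a
statement about this continuous extension. Its existence is all that we take from \cite{NoSj,NSS}, and
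it plays no role in Theorem \ref{thm:main}.

\begin{thm}[{\cite[Theorem 2.3]{CNS}}]\label{thm:weight}
Let $\alpha,\beta>-1$, $N\ge1$, $1\le p<\infty$ and $w\in A_p$. If $f\in L^p(w\,d\mu)$, then
\eqref{rep} holds for almost every $\t\in(0,\pi)$, with an absolutely convergent integral for even $N$.
\end{thm}

Finally, let $D^N=\cdots\delta\delta^*\delta$ be the alternating product of $N$ factors. Define
$\mathcal R_N$ and $\mathcal R_N(\t,\vp)$ by \eqref{RN} and \eqref{RNker} with $D^N$ in place of
$\partial^N$. The operators $\mathcal R_N$ have extensions of the same kind as $R_N$; see the Appendix.

\begin{thm}[{\cite[Theorem 2.4]{CNS}}]\label{thm:inter}
Theorems \ref{thm:main} and \ref{thm:weight} hold for $\mathcal R_N$ and $\mathcal R_N(\t,\vp)$, with
the factor $(-1)^{N/2}$ in \eqref{rep} replaced by $1$.
\end{thm}

\section{Proofs of the main results}\label{sec:proof}

To treat both families at once, fix $N\ge1$ and a differential operator
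\begin{equation}\label{A}
A=\partial^N+\sum_{j=1}^{N-1}a_j(\t)\,\partial^j,\qquad a_j\in C^\infty(0,\pi).
\end{equation}
Let $Rf$ and $R(\t,\vp)$ be given by \eqref{RN} and \eqref{RNker} with $A$ in place of $\partial^N$.
The first lemma describes $R$ away from the diagonal.

\begin{lem}\label{lem:off}
The integral defining $R(\t,\vp)$ converges absolutely for $\t\neq\vp$. The kernel is continuous off
the diagonal and bounded on each of the sets
$$
\Omega_d=\{(\t,\vp):\ d<\t<\pi-d,\ \ 0<\vp<\pi,\ \ |\t-\vp|>d\},\qquad 0<d<\pi/2 .
$$
If $f\in C_c^\infty(0,\pi)$ and $\t\in(0,\pi)\setminus\support f$, then
$Rf(\t)=\int_0^\pi R(\t,\vp)f(\vp)\,d\mu(\vp)$.
\end{lem}

The second lemma takes the place of all kernel estimates near the diagonal.

\begin{lem}\label{lem:comp}
Let $I\Subset(0,\pi)$. For $f\in C_c^\infty(I)$,
$$
\sup_I|Rf-\HH^Nf|\lesssim\|f\|_2\qquad\text{and}\qquad\|Rf-\HH^Nf\|_{L^2(I)}\lesssim\|f\|_1 .
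$$
\end{lem}

Put $\kappa=(-1)^{(N-1)/2}$ for odd $N$ and $\kappa=0$ for even $N$, and let
\begin{equation}\label{E}
E(\t,\vp)=R(\t,\vp)\,m(\vp)-\frac{\kappa}{\pi(\vp-\t)},\qquad\t\ne\vp .
\end{equation}

\begin{cor}\label{cor:E}
Let $I\Subset(0,\pi)$. The norms $\|E(\t,\cdot)\|_{L^2(I)}$ and $\|E(\cdot,\vp)\|_{L^2(I)}$ are bounded
uniformly in $\t,\vp\in I$, and
\begin{equation}\label{RE}
Rf(\t)=\HH^Nf(\t)+\int_IE(\t,\vp)f(\vp)\,d\vp,\qquad\t\in I,\quad f\in C_c^\infty(I).
\end{equation}
\end{cor}

\begin{proof}
Fix $\t\in I$. By the first bound of Lemma \ref{lem:comp} and the Riesz representation theorem, there
is a function $h_\t$ with $\|h_\t\|_{L^2(I)}\lesssim1$ such that
$$
Rf(\t)-\HH^Nf(\t)=\int_Ih_\t(\vp)f(\vp)\,d\vp,\qquad f\in C_c^\infty(I).
$$
When $\t\notin\support f$, the left-hand side equals $\int_IE(\t,\vp)f(\vp)\,d\vp$, by
Lemma \ref{lem:off} and \eqref{HN}. Thus $h_\t=E(\t,\cdot)$ almost everywhere. This proves \eqref{RE}
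and the bound for $E(\t,\cdot)$.

Now fix $\vp\in I$, and take non-negative $g_k\in C_c^\infty(I)$ with integral $1$ and supports
shrinking to $\vp$. By \eqref{RE} and the continuity of $E$, we have
$Rg_k(\t)-\HH^Ng_k(\t)\to E(\t,\vp)$ for $\t\in I\setminus\{\vp\}$. The second bound of
Lemma \ref{lem:comp} and Fatou's lemma give $\|E(\cdot,\vp)\|_{L^2(I)}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:weight} and \ref{thm:inter}]
The choice $A=\partial^N$ gives $R=R_N$. The product $D^N$ annihilates constants and contains
$\lfloor N/2\rfloor$ factors $\delta^*$, so $A=(-1)^{\lfloor N/2\rfloor}D^N$ is also of the form
\eqref{A}. This choice gives $R=(-1)^{\lfloor N/2\rfloor}\mathcal R_N$, and likewise for the kernels.
It therefore suffices to show in both cases that $Rf=Tf$, where $Tf(\t)$ denotes the right-hand side
of \eqref{rep} formed with the kernel $R(\t,\vp)$.

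Let $f\in L^1(d\mu)$ and $\t\in I\Subset(0,\pi)$. By \eqref{E} and \eqref{HN},
\begin{equation}\label{T}
Tf(\t)=\HH^N(\chi_If)(\t)+\int_IE(\t,\vp)f(\vp)\,d\vp
+\int_{(0,\pi)\setminus I}R(\t,\vp)f(\vp)\,d\mu(\vp).
\end{equation}
More precisely, if the first term on the right exists and the two integrals converge absolutely, then
$Tf(\t)$ exists, with an absolutely convergent integral for even $N$, and \eqref{T} holds.

\smallskip
\noindent\textbf{Step 1: test functions.}
Given $f\in C_c^\infty(0,\pi)$ and $\t\in(0,\pi)$, choose $I$ containing $\t$ and $\support f$. The last
term in \eqref{T} vanishes, and Corollary \ref{cor:E} shows that $Tf(\t)$ exists and equals $Rf(\t)$.

\smallskip
\noindent\textbf{Step 2: general functions.}
Let $f\in L^1(d\mu)$ and $I_0\Subset I\Subset(0,\pi)$. The first term in \eqref{T} exists almost
everywhere and is of weak type $(1,1)$. The second converges absolutely for almost every $\t\in I$, and
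its $L^1(I)$ norm is $\lesssim\|f\|_{L^1(d\mu)}$, by Tonelli's theorem and the bound for
$E(\cdot,\vp)$. The third is $\lesssim\|f\|_{L^1(d\mu)}$ in absolute value on $I_0$, by
Lemma \ref{lem:off}. Hence $Tf$ exists almost everywhere on $I_0$, and
\begin{equation}\label{weak}
|\{\t\in I_0:|Tf(\t)|>s\}|\lesssim s^{-1}\|f\|_{L^1(d\mu)},\qquad s>0 .
\end{equation}
If now $f\in L^p(w\,d\mu)$, take $g_k\in C_c^\infty(0,\pi)$ converging to $f$ in that space. By
\eqref{embed} and \eqref{weak}, $Tg_k\to Tf$ in Lebesgue measure on $I_0$. By the continuity of the
extension, $Rg_k\to Rf$ in the measure $w\,d\mu$, which has the same null sets. Along a subsequence both
limits hold almost everywhere on $I_0$, and $Tg_k=Rg_k$ by Step 1. Since $I_0$ is arbitrary, $Rf=Tf$
almost everywhere on $(0,\pi)$.
\end{proof}

\begin{rem}
For odd $N$ the principal value cannot be omitted. Indeed, by \eqref{E} and Corollary \ref{cor:E},
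$R(\t,\cdot)$ is not integrable near $\t$ for any $\t\in(0,\pi)$.
\end{rem}

\section{Proof of Lemma \ref{lem:off}}\label{sec:off}

It is enough to show that, for fixed $d$ and $j\ge1$,
\begin{equation}\label{Hoff}
|\partial_\t^jH_t(\t,\vp)|\lesssim e^{-t/2},\qquad t>0,\quad(\t,\vp)\in\Omega_d .
\end{equation}
Indeed, the open sets $\Omega_d$ cover the complement of the diagonal, so convergence, boundedness and
continuity follow by dominated convergence. If $\t\notin\support f$, then
$\{\t\}\times\support f\subset\Omega_d$ for some $d$, and Fubini's theorem gives
$$
\int_0^\pi R(\t,\vp)f(\vp)\,d\mu(\vp)
=\frac1{\Gamma(N)}\int_0^\infty\sum_{n\ge1}e^{-t\lam_n}f_n\,A\P_n(\t)\,t^{N-1}\,dt=Rf(\t).
$$

For $t\ge1$, \eqref{Hoff} follows from \eqref{growth}, because differentiation removes the term $n=0$
and $e^{-t\lam_n}\le e^{-t/2}e^{-(n-1)/2}$ for $n\ge1$. From now on let $t\le1$.

Fix $\t\in(d,\pi-d)$ and a real $f\in C_c^\infty(0,\pi)$ vanishing on $[\t-d,\t+d]$. The function
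$$
u(s,x)=\sum_{n\ge0}\cos(s\lam_n)f_n\P_n(x)
$$
is smooth, bounded and even in $s$, and it solves $mu_{ss}=(mu_x)_x-\tau^2mu$ with $u(0,\cdot)=f$. Put
$q=m(u_s^2+u_x^2+\tau^2u^2)$ and $z=2mu_su_x$. Then $q_s=z_x$ and $|z|\le q$, so for $0\le s<d$
$$
\frac{d}{ds}\int_{\t-d+s}^{\t+d-s}q(s,x)\,dx=(z-q)(s,\t+d-s)-(z+q)(s,\t-d+s)\le0 .
$$
The integral is non-negative and vanishes at $s=0$, so it vanishes throughout. In particular
$u_s(s,\t)=0$ for $0\le s<d$, and hence $u(s,\t)=0$ for $|s|\le d$.

Let $p_t(s)=t/(\pi(t^2+s^2))$, so that $\int_\R p_t(s)\cos(s\lam)\,ds=e^{-t\lam}$ for $\lam\ge0$. Fix
$\eta\in C^\infty(\R)$ that vanishes near $0$ and equals $1$ for $|s|\ge d$, and put
$$
F_t(\lam)=\int_\R\eta(s)p_t(s)\cos(s\lam)\,ds .
$$
Each derivative of $\eta p_t$, including that of order $0$, is $O((1+s^2)^{-1})$ uniformly in $t\le1$.
Integration by parts therefore gives $|F_t(\lam)|\lesssim(1+\lam)^{-M}$ for every $M$. Since
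$u(s,\t)=\eta(s)u(s,\t)$, we have
$$
\sum_{n\ge0}e^{-t\lam_n}f_n\P_n(\t)=\int_\R p_t(s)u(s,\t)\,ds=\sum_{n\ge0}F_t(\lam_n)f_n\P_n(\t).
$$
As $f$ was an arbitrary real test function vanishing on $[\t-d,\t+d]$, it follows that
$$
H_t(\t,\vp)=\sum_{n\ge0}F_t(\lam_n)\P_n(\t)\P_n(\vp),\qquad(\t,\vp)\in\Omega_d .
$$
By \eqref{growth}, each derivative in $\t$ of the last series is bounded uniformly in $t\le1$ and
$\t,\vp\in(0,\pi)$. This proves \eqref{Hoff}.\qed

\section{Proof of Lemma \ref{lem:comp}}\label{sec:comp}

We need two local consequences of the differential equation. The first is classical, and its proof
below is the usual argument of Sonin's type, cf.\ \cite[Section 7.31]{Sz}.

\begin{lem}\label{lem:loc}
Let $I\Subset(0,\pi)$.
\begin{itemize}
\item[(a)] $\sup_I|\P_n|\lesssim1$ for $n\ge0$.
\item[(b)] For each $j\ge0$, uniformly over rapidly decreasing sequences $(c_n)$,
$$
\Big\|\sum_{n\ge1}c_n\P_n^{(j)}\Big\|_{L^2(I)}^2\lesssim\sum_{n\ge1}\lam_n^{2j}|c_n|^2 .
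$$
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $n\ge1$, $\nu=\lam_n^2-\tau^2>0$ and $Q=(\P_n')^2+\nu\P_n^2$. By \eqref{ode},
$Q'=-2b(\P_n')^2$, so $|Q'|\lesssim Q$ on $I$. Thus the values of $Q$ on $I$ are comparable to each
other, uniformly in $n$. Using \eqref{orth} we get $\nu\P_n^2\le Q\lesssim\int_IQ\,d\mu\le2\nu$ on $I$.

(b) The cases $j=0,1$ follow from orthonormality and \eqref{orth}, since $m$ is bounded below on $I$.
For $j\ge2$, differentiate \eqref{ode} $j-2$ times. This expresses $\P_n^{(j)}$ as
$-\lam_n^2\P_n^{(j-2)}$ plus a combination of the $\P_n^{(k)}$, $k<j$, with coefficients in
$C^\infty(0,\pi)$ independent of $n$. Since $\lam_n\ge1/2$, the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Let $f\in C_c^\infty(I)$. Parseval's identity and Lemma \ref{lem:loc}(a) give
\begin{equation}\label{coef}
\sum_{n\ge0}|f_n|^2\lesssim\|f\|_2^2,\qquad\sup_{n\ge0}|f_n|\lesssim\|f\|_1 .
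\end{equation}
Fix $\psi\in C_c^\infty(0,\pi)$ equal to $1$ on $I$, and put $v_n=\psi\P_n$. Then
$f=\psi f=\sum_{n\ge0}f_nv_n$ in the Schwartz space. Consequently, on $I$,
$$
Rf-\HH^Nf=G-f_0\,\HH^Nv_0+\sum_{j=1}^{N-1}a_jU_j,
$$
where
$$
G=\sum_{n\ge1}f_n\big(\lam_n^{-N}\partial^N-\HH^N\big)v_n,\qquad
U_j=\sum_{n\ge1}\lam_n^{-N}f_n\P_n^{(j)} .
$$
We prove the two required bounds for each term.

\smallskip
\noindent\textbf{Step 1: the lower order terms.}
The function $\HH^Nv_0$ is fixed and bounded, so \eqref{coef} takes care of $f_0\HH^Nv_0$. For $j<N$,
Lemma \ref{lem:loc}(b) and \eqref{coef} yield
$$
\sup_I|U_j|\lesssim\|U_j\|_{L^2(I)}+\|U_j'\|_{L^2(I)}\lesssim\|f\|_2,\qquad
\|U_j\|_{L^2(I)}^2\lesssim\sum_{n\ge1}\lam_n^{-2}|f_n|^2\lesssim\|f\|_1^2 .
$$

\smallskip
\noindent\textbf{Step 2: the main term.}
Define $r_n=-v_n''-\lam_n^2v_n$, so that $\widehat{r_n}=(\xi^2-\lam_n^2)\widehat{v_n}$. By \eqref{ode},
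\begin{equation}\label{rn}
r_n=(b\psi-2\psi')\,\P_n'-(\psi''+\tau^2\psi)\,\P_n .
\end{equation}
The function $G$ is defined on all of $\R$, and
\begin{align*}
\widehat G(\xi)&=(i\sgn\xi)^N\sum_{n\ge1}f_n\bigg(\frac{|\xi|^N}{\lam_n^N}-1\bigg)\widehat{v_n}(\xi)\\
&=(i\sgn\xi)^N\sum_{j=0}^{N-1}\sum_{n\ge1}f_n\frac{|\xi|^j}{\lam_n^{j+1}}\,(|\xi|-\lam_n)\,\widehat{v_n}(\xi).
\end{align*}
Insert \eqref{key}, and interchange the sum over $n$ with the integral, as the rapid decrease of $(f_n)$
permits. This gives
\begin{equation}\label{Ghat}
|\widehat G(\xi)|\le\sum_{j=0}^{N-1}\int_0^\infty e^{-t|\xi|}\,|\widehat{\rho_{j,t}}(\xi)|\,dt,
\qquad\text{where}\quad\rho_{j,t}=\sum_{n\ge1}e^{-t\lam_n}\lam_n^{-j-1}f_n\,r_n^{(j)} .
\end{equation}
By \eqref{rn}, $r_n^{(j)}$ is a combination of the $\P_n^{(k)}$, $k\le j+1$, with smooth coefficients
that are independent of $n$ and supported in $\support\psi$. Lemma \ref{lem:loc}(b), applied on an
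interval containing $\support\psi$, shows that
$$
\|\rho_{j,t}\|_2^2\lesssim\sum_{n\ge1}e^{-2t\lam_n}|f_n|^2\le\sum_{n\ge1}e^{-tn}|f_n|^2 .
$$
Hence, by Plancherel's theorem and \eqref{coef},
$$
\|\widehat{\rho_{j,t}}\|_2\lesssim e^{-t/2}\|f\|_2\qquad\text{and}\qquad
\|\widehat{\rho_{j,t}}\|_2\lesssim(e^t-1)^{-1/2}\|f\|_1 .
$$
The function $\xi\mapsto e^{-t|\xi|}$ has $L^2$ norm $t^{-1/2}$ and is bounded by $1$. Applying to
\eqref{Ghat} the Schwarz inequality in $\xi$ and Minkowski's inequality, respectively, we conclude that
\begin{align*}
\sup_\R|G|\lesssim\|\widehat G\|_1&\lesssim\|f\|_2\int_0^\infty t^{-1/2}e^{-t/2}\,dt\lesssim\|f\|_2,\\
\|G\|_2\lesssim\|\widehat G\|_2&\lesssim\|f\|_1\int_0^\infty(e^t-1)^{-1/2}\,dt\lesssim\|f\|_1 .\qedhere
\end{align*}
\end{proof}

\section{Appendix: the extensions of $\mathcal R_N$}

The existence of the weighted extensions of $\mathcal R_N$ is due to Langowski \cite{L} for
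$\alpha,\beta\ge-1/2$, and is contained in \cite[Proposition 3.7]{CNS} in general. To keep even the
statement of Theorem \ref{thm:inter} independent of \cite{CNS}, we deduce it from the case of $R_1$.
Theorems \ref{thm:main} and \ref{thm:weight} do not need this.

We have $\mathcal R_{2k}=B^k$ and $\mathcal R_{2k+1}=R_1B^k$, where
$Bf=\sum_{n\ge1}(1-\tau^2\lam_n^{-2})f_n\P_n$. So it suffices to show that $B$ is bounded on
$L^p(w\,d\mu)$ for $1\le p<\infty$ and $w\in A_p$. If $\tau=0$, then $Bf=f-f_0\P_0$ and \eqref{embed}
applies. Otherwise $B=\id-\tau^2\J^{-1}$. The hypergeometric functions
$$
y_0(\t)={}_2F_1\Big(\tau,\tau;\alpha+1;\sin^2\frac\t2\Big),\qquad
y_\pi(\t)={}_2F_1\Big(\tau,\tau;\beta+1;\cos^2\frac\t2\Big)
$$
solve $\J y=0$. Their series have positive coefficients, so both are positive, $y_0$ increases and
$y_\pi$ decreases. Thus the constant $W=m(y_0'y_\pi-y_0y_\pi')$ is positive. Put
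$$
K(\t,\vp)=\tau^2W^{-1}\,y_0(\min\{\t,\vp\})\,y_\pi(\max\{\t,\vp\}).
$$
Green's identity on $(0,\t)$ and $(\t,\pi)$ gives $\int K(\t,\cdot)\,\J\P_n\,d\mu=\tau^2\P_n(\t)$.
Hence $\int K(\t,\cdot)\,d\mu=1$, and $K$ is the kernel of $\tau^2\J^{-1}$.

The non-empty level sets $\{K(\t,\cdot)>s\}$ are intervals containing $\t$. Therefore
$\int K(\t,\cdot)|f|\,d\mu\le\mathcal Mf(\t)$, where $\mathcal M$ is the non-centered Hardy-Littlewood
maximal operator of the doubling measure $\mu$. For $p>1$ the claim follows from Muckenhoupt's theorem
that $\mathcal M$ is bounded on $L^p(w\,d\mu)$ when $w\in A_p$. For $p=1$ it follows from the symmetry
of $K$, Tonelli's theorem and the $A_1$ condition $\mathcal Mw\lesssim w$.

\end{document}
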